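\documentclass[12pt,a4paper]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\lo}{\mathrm{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\id}{\mathbb{I}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\that}{\hat{\theta}}
\newcommand{\xhat}{\hat{x}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Finite-Time Optimal Policy for Arbitrary Sets of Arms
in the Linear Bandit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the linear bandit problem the arms are vectors in $\R^d$ and the expected
rewards are linear in an unknown parameter $\theta$.
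The optimal regret is known asymptotically for finitely many arms, but this
says little about a given horizon $n$ or an infinite set of arms.
We introduce an explicit index $B_n(\theta)$ and a finite-horizon version of
the minimum empirical divergence policy.
For every compact set of arms, every $\theta$ and every $n$, its regret is
$\lo(d^2B_n(\theta))$ plus a start-up term.
If the model has an intercept, then under any Gaussian prior every policy has
average regret at least of the order of the average of $B_n/d$, less a term
that does not depend on $n$.
Hence, up to these terms, one policy that ignores the prior is within a factor
$\lo(d^3)$ of the Bayes optimal regret at every horizon, and no logarithmic
factor is lost.
We also determine the exact coefficient of $\sqrt n$ in the optimal regret,
for every compact set of arms and almost every $\theta$.
It is the value of an optimal design problem, and the same policy comes
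arbitrarily close to it.
\end{abstract}

\section{Introduction}\label{section-intro}
In the multiarmed bandit problem, which goes back to Robbins \cite{robbins},
a player repeatedly pulls an arm and sees the random reward of that arm only.
Pulling an arm that looks inferior is costly, but without such pulls the
player may settle on a wrong arm.
The regret is the total expected reward lost in comparison with the best arm.

We consider the linear model.
The arms form a compact set $\mx\subset\R^d$, and arm $x$ has expected reward
$\ip{x}{\theta}$ for an unknown $\theta\in\R^d$.
The problem with $K$ unrelated arms is the case where $\mx$ is the standard
basis of $\R^K$.
Let $\Delta_\theta(x)$ be the gap between the best expected reward and that of
$x$, and let $R_n(\theta)$ be the regret over $n$ rounds.

Lai and Robbins \cite{lai} found the smallest possible coefficient of $\log n$
in the regret.
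Their bound was extended to nonparametric models by Burnetas and Katehakis
\cite{burnetas} and to related arms by Graves and Lai \cite{graves}.
For finite $\mx$, a unique best arm and standard normal noise, Lattimore and
Szepesv\'ari \cite{end} showed that every consistent policy satisfies
\begin{equation}\label{eq:log}
\liminf_{n\to\infty}\frac{R_n(\theta)}{\log n}\ge
\inf_{\xi\ge0}\Big\{\sum_x\xi(x)\Delta_\theta(x):
x^\top M_\xi^{-1}x\le\frac{\Delta_\theta(x)^2}{2}
\mbox{ for inferior }x\Big\},
\end{equation}
where $M_\xi=\sum_x\xi(x)xx^\top$, and that this bound is attainable.

Two questions are left by this theory.
The first is what can be achieved in a given number of rounds.
Honda and Takemura \cite{honda} closed their paper on the minimum empirical
divergence (MED) policy by asking for finite-time bounds and for a policy that
makes use of a known horizon.
For unrelated arms much is now known
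\cite{lai87,imed,refining}.
For linear models, instance-dependent finite-time guarantees are called the
gold standard in \cite{end}.
Asymptotically optimal policies with finite-time bounds have been constructed
\cite{tirinzoni,kirschner,wf}, but the bounds contain further terms that grow
with the inverse of the smallest gap.
To our knowledge, no instance-dependent bound for general $\mx$ has been
matched by a lower bound at the same horizon.
Marinov et al.\ \cite{marinov} showed, for feedback graphs, that even the
meaning of finite-time optimality is delicate.

The second question concerns infinite sets of arms, where the regret at a
fixed $\theta$ can grow as a power of $n$.
For balls and ellipsoids the order $d\sqrt n$ is known
\cite{rt,zhang}, and curvature is known to force exploration of order
$\sqrt n$ \cite{banerjee}.
These results leave a constant factor undetermined and require a smooth
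boundary.

In this paper we address both questions with no assumption on the shape of
$\mx$.
We define an index $B_n(\theta)$ and propose the finite-horizon MED (FMED)
policy.
Its regret is $\lo(d^2B_n(\theta))$, plus a start-up term, at every $\theta$
and $n$.
Conversely, in a model with an intercept, no policy can improve on $B_n$ by
more than a factor $\lo(d)$ on average over a Gaussian prior, once the
information in the prior is paid for.
In a fixed dimension this determines the order of the optimal regret uniformly
in the set of arms and the horizon.
The order can be logarithmic, $\sqrt n$, or a power in between.
Furthermore, with or without an intercept, we prove that the optimal
coefficient of $\sqrt n$ at almost every $\theta$ is
\begin{equation}\label{eq:c}
c(\theta)=\inf_{\xi\ge0}\Big\{\sum_x\xi(x)\Delta_\theta(x)
+\frac12\tr\big(H_\theta M_\xi^{-1}\big)\Big\},
\end{equation}
where $H_\theta$ is the Hessian of $\theta\mapsto\max_x\ip{x}{\theta}$.
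This is the counterpart of \eqref{eq:log} for infinitely many arms.

FMED is motivated by the following reading of the MED rule.
An alternative parameter at divergence $D$ from the data has likelihood ratio
about $\exp(-D)$.
If the current best arm loses $\ell$ per round under that alternative, then
committing to this arm puts $n\ell\exp(-D)$ at risk.
Exploration should stop when this risk is below the regret already spent, for
every alternative.
The index $B_n(\theta)$ is the expenditure at which this happens, and FMED
searches for it by doubling.

Several ingredients come from earlier work.
The exploration step of FMED combines the design of Kiefer and Wolfowitz
\cite{kw} with inverse gap weighting, as in
\cite[Proposition 5.5]{foster}; designs priced by gaps also appear in
\cite{wkj,lee}.
A different extension of MED to linear models is given in \cite{linmed}.
The index $B_n$ resembles the moduli of continuity of Donoho and Liu
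\cite{donoho}, and judging a policy by averages over priors follows Lai
\cite{lai87}.
The dual form of \eqref{eq:c} is of the type found by Elfving \cite{elfving},
and its constraint also occurs in the recent work of Ma et al.\ \cite{ma} on
regret and inference.
Sharp coefficients of $\sqrt n$ in problems with probing are studied in
\cite{probe}.

Section \ref{section-preliminary} contains the notation, the definition of
$B_n$ and two classical theorems.
Section \ref{section-policy} presents FMED, states the results and proves
them.
Examples are worked out in Section \ref{section-examples}, and Section
\ref{section-remarks} lists what remains open.

\section{Preliminaries}\label{section-preliminary}
Let $d\ge2$ and let $\mx\subset\R^d$ be a compact set that spans $\R^d$.
In round $t$ the player chooses $X_t\in\mx$ and receives $\ip{X_t}{\theta}$
plus an independent standard normal variable.
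A policy may be randomized and may depend on the horizon $n$.
We write
\begin{gather*}
\mu^*(\theta)\equiv\max_{x\in\mx}\ip{x}{\theta},\qquad
\Delta_\theta(x)\equiv\mu^*(\theta)-\ip{x}{\theta},\qquad
G(\theta)\equiv\max_{x\in\mx}\Delta_\theta(x),\\
R_n(\theta)\equiv\E_\theta\Big[\sum_{t=1}^n\Delta_\theta(X_t)\Big],\qquad
\mr_n(\pi)\equiv\inf_{\mathrm{policies}}\int R_n\,\rd\pi ,
\end{gather*}
so that $\mr_n(\pi)$ is the Bayes optimal regret for a prior $\pi$.
An optimal arm for $\theta$ is denoted by $x_\theta$.
This and all later selections are taken to be measurable.

We say that the model has an {\em intercept} if there is $\iota\in\R^d$ with
$\ip{x}{\iota}=1$ for all $x\in\mx$.
This means that the common level of the rewards is unknown.
It holds for unrelated arms, for combinatorial arms of equal size, and for any
regression model with a constant term.

A {\em design} $\xi$ is a finitely supported measure on $\mx$, and
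$M_\xi\equiv\sum_x\xi(x)xx^\top$.
We write $\|u\|_M^2\equiv u^\top Mu$ and $|u|$ for the Euclidean norm.
The letter $C$ denotes positive absolute constants, which may change from line
to line, and $\asymp$ means equality up to such constants.

Two functions measure the importance of a perturbation $u$ of $\theta$ and the
difficulty of detecting it:
\begin{align*}
\Lambda_\theta(u)&\equiv\mu^*(\theta+u)+\mu^*(\theta-u)-2\mu^*(\theta),\\
D_\theta(u;b)&\equiv\max_{x\in\mx}
\frac{b\,\ip{x}{u}^2}{\Delta_\theta(x)+1/b}\qquad(b>0).
\end{align*}
The first is the sum of the gaps of $x_\theta$ under $\theta+u$ and
$\theta-u$.
The second bounds the Kullback-Leibler divergence between $\theta$ and
$\theta+u$ that can be collected in $b^2$ rounds with regret $b$.
Our index is
\begin{equation}\label{eq:B}
B_n(\theta)\equiv\inf\big\{b>0:\ n\Lambda_\theta(u)\le b\exp(D_\theta(u;b))
\mbox{ for all }u\in\R^d\big\}.
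\end{equation}

\begin{lemma}\label{basic}
The function $\Lambda_\theta$ is convex and even, and $\Lambda_\theta(0)=0$.
For all $x\in\mx$, $u,v\in\R^d$, $b>0$ and $s\ge1$,
\begin{align}
|\ip{x-x_\theta}{u}|&\le\Delta_\theta(x)+\Lambda_\theta(u),\label{b1}\\
\Lambda_{\theta+v}(u)&\le\Lambda_\theta(v+u)+\Lambda_\theta(v-u),\label{b2}\\
D_\theta(u;sb)&\ge sD_\theta(u;b),\label{b3}\\
\Lambda_\theta(u)&\le3(1+D_\theta(u;b))/b.\label{b4}
\end{align}
In particular every $b>B_n(\theta)$ satisfies the condition in \eqref{eq:B},
and $B_n(\theta)\le\sqrt{3n}$.
\end{lemma}
\begin{proof}
Define the nonnegative convex function
\begin{equation}\label{eq:L}
L_\theta(u)\equiv\Delta_{\theta+u}(x_\theta)
=\max_{x\in\mx}\{\ip{x-x_\theta}{u}-\Delta_\theta(x)\}.
\end{equation}
We have $\Lambda_\theta(u)=L_\theta(u)+L_\theta(-u)$, which gives \eqref{b1}.
We also have
$\Lambda_{\theta+v}(u)=L_\theta(v+u)+L_\theta(v-u)-2L_\theta(v)$,
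which gives \eqref{b2}.
Inequality \eqref{b3} is clear.
With $D=D_\theta(u;b)$,
\[
|\ip{x}{u}|\le\sqrt{\frac Db\Big(\Delta_\theta(x)+\frac1b\Big)}
\le\Delta_\theta(x)+\frac{1+D/4}{b},\qquad
|\ip{x_\theta}{u}|\le\frac{\sqrt D}{b}\le\frac{1+D}{2b}.
\]
Substituting these into \eqref{eq:L} proves \eqref{b4}.
\end{proof}

We use the following two theorems.

\begin{theorem}{\rm (Kiefer and Wolfowitz \cite{kw}; see
\cite[Chapter 21]{book})}\label{kw}
Every compact set $\mathcal Z$ spanning $\R^d$ carries a probability measure
$p$ on at most $d(d+1)/2$ points such that $z^\top M_p^{-1}z\le d$ for all
$z\in\mathcal Z$.
\end{theorem}

\begin{theorem}{\rm (Alexandrov; see \cite[Section 6.4]{evans})}\label{alex}
A finite convex function on $\R^d$ has a second order Taylor expansion at
Lebesgue almost every point.
\end{theorem}

We call $\theta$ {\em regular} if $\mu^*$ has such an expansion at $\theta$.
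The optimal arm is then unique and
$L_\theta(u)=\frac12u^\top H_\theta u+\so(|u|^2)$ for a positive semidefinite
matrix $H_\theta$.
At a regular $\theta$ we define $c(\theta)$ by \eqref{eq:c}, where $\xi$
ranges over designs with invertible $M_\xi$.

\section{Finite-Time Optimal Policy for Linear Models}\label{section-policy}
We first describe the policy and state its optimality.
We then explain how $B_n$ and $c$ are computed, and finally give the proofs.

\subsection{Optimality of the Finite-Horizon MED Policy}
\label{section-fmed}
FMED works in phases with doubling budgets.
Play ends after round $n$ even if a phase is unfinished.

\begin{quote}
{\bf [Finite-Horizon MED Policy]}

{\bf Parameter.}\ The horizon $n$ and a real $\ep\in(0,1]$.

{\bf Initialization.}\ Let $J$ be the least positive integer with
$2^J\ge\ep\sqrt n$.
Set $b_j=2^{j-J}\ep d\sqrt n$, $f_j=d^2/b_j$ and $\theta_0=0$.

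{\bf Loop.}\ For phase $j=0,1,\dots,J$,
\begin{enumerate}
\item Set $q_j(x)=\Delta_{\theta_j}(x)+f_j$.
Take the measure $p_j$ of Theorem \ref{kw} for the vectors $x/\sqrt{q_j(x)}$,
and pull each arm $x$ exactly $\lceil b_jp_j(x)/q_j(x)\rceil$ times.
Let $M_j$ be the sum of $xx^\top$ over these pulls.
\item If $j=J$, take a design $\xi$ on at most $2d^2$ arms that minimizes
\[
\Phi(\xi)\equiv\sum_x\xi(x)\big(q_J(x)+n^{-1/8}\big)
+\frac n2\E\big[\Lambda_{\theta_J}(w_\xi)\big]
\]
to within $1$, where $w_\xi\sim N(0,(M_J+M_\xi)^{-1})$.
Pull each $x$ a further $\lceil\xi(x)\rceil$ times.
\item Let $\theta_{j+1}$ be the least squares estimate from the rewards of
this phase, and set $\xhat=x_{\theta_{j+1}}$.
\item For $x\in\mx$ and $\ell>0$ define the minimum empirical divergence
\[
\hat D_j(x,\ell)\equiv\min\Big\{\frac12\|u\|_{M_j}^2:
\ip{x-\xhat}{\theta_{j+1}+u}\ge\ell\Big\}.
\]
If $j=J$, or if $\hat D_j(x,\ell)\ge2d\log(n\ell/b_j)$ for all $x$ and $\ell$,
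pull $\xhat$ in all remaining rounds.
\end{enumerate}
\end{quote}

The restriction on the support in step 2 loses nothing, by Carath\'eodory's
theorem.
By \eqref{eq:L}, the test in step 4 is equivalent to
\begin{equation}\label{eq:test}
nL_{\theta_{j+1}}(u)\le b_j\exp\big(\|u\|_{M_j}^2/(4d)\big)
\qquad\mbox{for all }u\in\R^d.
\end{equation}

The next two theorems are our main result.
Let $\Gamma(\theta)\equiv(1+G(\theta))\log(2+d+dG(\theta))$.
This start-up term is $\lo(\log d)$ when the expected rewards lie in $[0,1]$.

\begin{theorem}\label{upper}
For every $\mx$, $\theta$, $n$ and $\ep$, the regret of FMED satisfies
\begin{align}
R_n(\theta)&\le C\ep^{-2}d^2\big(B_n(\theta)+\Gamma(\theta)\big),\label{u1}\\
R_n(\theta)&\le C\ep^{-1}d\sqrt n+Cd^2(1+G(\theta))\log(2+n).\label{u2}
\end{align}
\end{theorem}

A lower bound must allow for the information contained in the prior, since a
very concentrated prior reveals the best arm.
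For $\pi=N(m,P^{-1})$ we define its {\em price} $\beta_\pi$ by
\[
\beta(\theta)\equiv\inf\big\{b>0:\|u\|_P^2\le D_\theta(u;b)\mbox{ for all }u
\big\},\qquad
\beta_\pi\equiv\Big(\int\beta^2\,\rd\pi\Big)^{1/2}.
\]
If $P\preceq\sum_{t=1}^kx_tx_t^\top$ for some arms $x_1,\dots,x_k$, then
$\beta(\theta)\le\sum_t\Delta_\theta(x_t)+\sqrt k$.
Thus the price is at most about the regret of the pulls that would supply the
same information.
It is finite and does not depend on $n$.

\begin{theorem}\label{lower}
Assume that the model has an intercept.
For every $\mx$, every Gaussian prior $\pi=N(m,P^{-1})$ and every $n$,
\[
\mr_n(\pi)\ge\frac1{Cd}\int B_n\,\rd\pi-\beta_\pi .
\]
\end{theorem}

The center and the covariance of $\pi$ are arbitrary and may depend on $n$.
The theorem therefore applies to small neighborhoods of a parameter as well as
to diffuse priors.
Combining the two theorems gives the following.

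\begin{corollary}\label{cor1}
In a model with an intercept, FMED with $\ep=1$ satisfies
\[
\int R_n\,\rd\pi\le Cd^3\big(\mr_n(\pi)+\beta_\pi\big)+Cd^2\int\Gamma\,\rd\pi
\]
for every $n$ and simultaneously for all Gaussian priors $\pi$.
\end{corollary}

On the scale $\sqrt n$ the factors depending on $d$ can be removed, and no
intercept is needed.

\begin{theorem}\label{exact}
The following hold for every $\mx$.

{\rm (i)} If $\pi$ has a Lebesgue density, then
$\liminf_{n\to\infty}\mr_n(\pi)/\sqrt n\ge\int c\,\rd\pi$.
Moreover, every sequence of policies satisfies
$\limsup_{n\to\infty}R_n(\theta)/\sqrt n\ge c(\theta)$ for almost every
$\theta$.

{\rm (ii)} At every regular $\theta$, FMED satisfies
$\limsup_{n\to\infty}R_n(\theta)/\sqrt n\le c(\theta)+C\ep d$.
\end{theorem}

\begin{corollary}\label{cor2}
If $\pi$ has a density and a finite first moment, then
\[
\lim_{n\to\infty}\frac{\mr_n(\pi)}{\sqrt n}=\int c\,\rd\pi .
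\]
There is a sequence $\ep_n\to0$, depending only on $\mx$, for which FMED has
$\limsup_{n\to\infty}R_n(\theta)/\sqrt n=c(\theta)$ at almost every $\theta$.
\end{corollary}
\begin{proof}
By \eqref{u2}, $R_n(\theta)/\sqrt n$ is dominated by a multiple of
$1+|\theta|$.
We may therefore integrate (ii) and let $\ep\downarrow0$, which proves the
first claim together with (i).
For the second, choose an increasing sequence $n_k$ such that, outside a set
of standard Gaussian measure $2^{-k}$, FMED with $\ep=1/k$ has
$R_n/\sqrt n\le c+(Cd+1)/k$ for all $n\ge n_k$.
Set $\ep_n=1/k$ for $n_k\le n<n_{k+1}$ and apply the Borel-Cantelli lemma.
\end{proof}

\subsection{Computation of $B_n$ and $c$, and Properties of the Maximizer}
\label{section-computation}
The divergence in step 4 has the closed form
\[
\hat D_j(x,\ell)=\frac{(\Delta_{\theta_{j+1}}(x)+\ell)^2}
{2\|x-\xhat\|_{M_j^{-1}}^2}.
\]
For each arm the test is thus a univariate convex problem in $\ell$, which
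reduces to a quadratic equation.
Step 2 matters only for Theorem \ref{exact}; the proof of Theorem \ref{upper}
remains valid with $\xi=0$.

The index can also be evaluated arm by arm.
Let $r_b(x)$ be the maximum of $\ip{x-x_\theta}{u}$ subject to
$D_\theta(u;b)\le1$.
This is a linear program when $\mx$ is finite.
By \eqref{eq:L},
\[
\Psi(b)\equiv\sup_uL_\theta(u)\exp(-D_\theta(u;b))
=\sup_{x\in\mx,\,s\ge0}\big(s\,r_b(x)-\Delta_\theta(x)\big)\exp(-s^2).
\]
Since $\Psi$ is nonincreasing and $\Lambda_\theta(u)=L_\theta(u)+L_\theta(-u)$,
the index $B_n(\theta)$ lies between $\inf\{b:n\Psi(b)\le b\}$ and twice this
number.

The constant $c(\theta)$ is the maximum of a linear function under convex
quadratic constraints.

\begin{theorem}\label{dual}
Let $\theta$ be regular and $H=H_\theta$. Then
\begin{equation}\label{eq:dual}
c(\theta)=\max\big\{\tr(H^{1/2}W):\ W\in\R^{d\times d},\
|W^\top x|^2\le2\Delta_\theta(x)\mbox{ for all }x\in\mx\big\}.
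\end{equation}
Every feasible $W$ satisfies $W^\top x_\theta=0$, and $H^{1/2}W$ has operator
norm at most $1$.
Consequently $c(\theta)\le\mathrm{rank}\,H$.
\end{theorem}

This theorem is proved in Section \ref{section-proof2}.

\subsection{Proofs of Theorems \ref{upper} and \ref{lower}}
\label{section-proof1}
\begin{proof}[Proof of Theorem \ref{upper}]
We write $\Delta=\Delta_\theta$ and $G=G(\theta)$.
We let all phases be carried out, regardless of the tests and the horizon, so
that every $\theta_j$ is defined.
Phase $j$ is {\em reached} if the tests of all earlier phases fail, and $a_j$
denotes the probability of this event.

The choice of $p_j$ gives $\|x\|_{M_j^{-1}}^2\le d\,q_j(x)/b_j$, and hence
\begin{equation}\label{eq:design}
\ip{x}{u}^2\le\frac{f_jq_j(x)}{d}\|u\|_{M_j}^2
\qquad\mbox{for all }x\in\mx,\ u\in\R^d.
\end{equation}
Let $v_j=\theta_{j+1}-\theta$.
Let $dZ_j$ be the squared norm of $v_j$ with respect to the sum of $xx^\top$
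over all pulls of phase $j$.
Given the earlier phases, $dZ_j$ has the $\chi^2_d$ distribution.
By Jensen's inequality the conditional mean of $\exp(Z_j/4)$ is at most
$\sqrt2$.
Define
\[
\eta_0=0,\qquad\eta_{j+1}=12Z_j+\frac{1+\eta_j}{2},\qquad\kappa_j=2+2\eta_j .
\]
By Minkowski's inequality, each moment of $\kappa_j$ is bounded by a constant
depending only on its order.
We use two lemmas, which are proved below.

\begin{lemma}\label{lemgap}
For $1\le j\le J+1$ and all $x$,
$|\Delta_{\theta_j}(x)-\Delta(x)|\le\Delta(x)/2+\eta_jf_j$.
Consequently $q_j\le\kappa_j(\Delta+f_j)$ for $j\ge0$, and
$\Delta\le\kappa_jq_j$ for $j\ge1$.
\end{lemma}

\begin{lemma}\label{lemtest}
Let $b>B_n(\theta)$ and $j<J$.
If $b_j\ge8d^2b\,\kappa_j(1+Z_j)$, then the test of phase $j$ succeeds.
\end{lemma}

The first lemma says that the estimated gaps are correct up to a constant
factor and the floor $f_j$.
A bad phase is forgotten geometrically fast, so no union bound over the phases
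is needed, and this is why no logarithm appears.
The second lemma says that exploration ends soon after the budget passes
$d^2B_n(\theta)$.

Phase $0$ has at most $1+d^2$ rounds, since $b_0\le d$.
For $j\ge1$, step 1 has regret at most $\kappa_jb_j+d^2G$ by Lemma
\ref{lemgap}, where the second term is due to rounding.
If the test of a phase $j<J$ succeeds, then \eqref{eq:test} with $u=-v_j$
shows that the remaining regret is at most $b_j\exp(Z_j/4)$.

In phase $J$, \eqref{eq:design} gives
$D_{\theta_J}(u;1/f_J)\le\|u\|_{M_J}^2/d$.
Hence \eqref{b4} yields
\begin{equation}\label{eq:phi0}
\Phi(\xi)\le\Phi(0)+1\le3nf_J+1 .
\end{equation}
So step 2 has regret at most $\kappa_J(3nf_J+1)+2d^2G$.
By Lemma \ref{lemgap} the final arm has gap at most
$2\eta_{J+1}f_{J+1}=\eta_{J+1}f_J$.
Note that $nf_J=b_J/\ep^2$.
Adding these terms and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{eq:total}
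R_n(\theta)\le C\sum_{j=0}^J\sqrt{a_j}\,(b_j+d^2G)
+C\sqrt{a_J}\,(\ep^{-2}b_J+1).
\end{equation}
The bound \eqref{u2} follows from $a_j\le1$ and $J\le C\log(2+n)$.

Now let $b>B_n(\theta)$.
Lemma \ref{lemtest} and Markov's inequality for the fourth moment give
$a_j\le C(d^2b/b_j)^4$ for $j\ge1$.
Since $b_j$ is geometric, and $b_0>d/2$ unless $J=1$, we have
\[
\sum_{j=1}^J\sqrt{a_j}\,b_j\le Cd^2b,\qquad
\sum_{j=0}^J\sqrt{a_j}\le C\log(2+db).
\]
With $g=1+G$ we have $2+db\le(2+dg)(1+b/g)$, and therefore
$g\log(2+db)\le\Gamma(\theta)+b$.
Substituting into \eqref{eq:total} and letting $b\downarrow B_n(\theta)$
proves \eqref{u1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemgap}]
Suppose that $q_j\le2\Delta+(1+\eta_j)f_j$, which is true for $j=0$.
By \eqref{eq:design}, $\ip{x}{v_j}^2\le Z_jf_jq_j(x)$. Hence
\begin{align*}
|\ip{x}{v_j}|&\le\sqrt{2Z_jf_j\Delta(x)}+f_j\sqrt{Z_j(1+\eta_j)}\\
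&\le\frac{\Delta(x)}2+\Big(3Z_j+\frac{1+\eta_j}8\Big)f_j
=\frac{\Delta(x)}2+\frac{\eta_{j+1}f_{j+1}}2 .
\end{align*}
It follows that
$\mu^*(\theta_{j+1})-\mu^*(\theta)=\max_x\{\ip{x}{v_j}-\Delta(x)\}$
is at most $\eta_{j+1}f_{j+1}/2$ in absolute value.
These two bounds give the first claim for $j+1$, which in turn gives the
induction hypothesis for $j+1$.
The other claims follow directly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemtest}]
The assumption implies $f_j\le1/b$, so that $q_j\le\kappa_j(\Delta+1/b)$.
By \eqref{eq:design},
\[
D_\theta(v_j\pm u;b)\le\frac{b\kappa_jf_j}{d}\|v_j\pm u\|_{M_j}^2
\le\frac{2dZ_j+2\|u\|_{M_j}^2}{8d(1+Z_j)}
\le\frac14+\frac{\|u\|_{M_j}^2}{4d}.
\]
Now \eqref{b2} and \eqref{eq:B} give
$n\Lambda_{\theta_{j+1}}(u)\le2b\exp(1/4+\|u\|_{M_j}^2/(4d))$.
This implies \eqref{eq:test}.
\end{proof}

For the lower bound we need a way to push a Gaussian vector outward while
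changing its distribution only a little.

\begin{lemma}\label{radial}
Let $z\sim N(0,I_d)$.
There is a function $\lambda=\lambda(|z|)\in(0,1)$ such that
$\E[\lambda^{-4}]\le Cd^2$ and the density of $z/(1-\lambda)$ is at most twice
that of $z$.
\end{lemma}
\begin{proof}
Let $\phi$ and $\bar F$ be the density and the tail function of $T=|z|^2$.
Define $T'>T$ by $\bar F(T')=\bar F(T)/2$, and set $1-\lambda=\sqrt{T/T'}$.
Then $T'$ is distributed as $T$ conditioned to exceed its median, which proves
the claim on densities.

Let $h(t)=\sqrt d+(t-d)_+$, so that $t\le h(t)^2$.
Using $e^s-1\le s+s^2$ for $0\le s\le1$, we obtain
\[
\frac{\bar F(t)}{t\phi(t)}
=\int_0^\infty\exp\Big(\frac{ds-t(e^s-1)}2\Big)\rd s\ge\frac1{e\,h(t)},
\]
because the exponent is at least $-1$ for $s\le1/h(t)$.
Therefore
$\log2=\int_T^{T'}(\phi/\bar F)\,\rd t\le e\,h(T')\log(T'/T)$,
and $\lambda^{-1}\le Ch(T')$.
Finally $\E[h(T')^4]\le2\E[h(T)^4]\le Cd^2$.
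\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix a policy and draw $\theta$ from $\pi$.
Given the data of all $n$ rounds, $\theta=\that+w$ with $w\sim N(0,M^{-1})$,
where $\that$ is the posterior mean and $M=P+\sum_tX_tX_t^\top$.
We write $\Lambda=\Lambda_{\that}$, $\hat\Delta=\Delta_{\that}$ and
$\xhat=x_{\that}$.
The function $S(\theta)\equiv\sum_t\Delta_\theta(X_t)$ differs from
$n\mu^*(\theta)$ by a linear function. Hence
\begin{equation}\label{eq:sym}
S(\that+w)+S(\that-w)=2S(\that)+n\Lambda(w).
\end{equation}
It follows that the Bayes regret of the policy is $\E[\rho]$, where
\begin{equation}\label{eq:rho}
\rho\equiv S(\that)+\frac n2\E\big[\Lambda(w)\mid\mbox{data}\big]>0 .
\end{equation}
The two terms are the cost of the pulls, judged in hindsight, and the value of
the information still missing.
We show in four steps that $B_n(\theta)$ is not much larger than $\rho$.

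{\em Step 1: perturbations that matter are far from the data.}
Fix $u\ne0$ and let $Z=u^\top Mw/\|u\|_M$.
This variable is standard normal and $\E[w\mid Z]=Zu/\|u\|_M$.
Jensen's inequality and Lemma \ref{basic} give
$\E[\Lambda(w)\mid\mbox{data}]\ge\Lambda(u)\Pr[|Z|\ge\|u\|_M]$.
Since $\Pr[|Z|\ge r]\ge\exp(-r^2)/C$, we have
\begin{equation}\label{s1}
n\Lambda(u)\le C\rho\exp(\|u\|_M^2)\qquad\mbox{for all }u .
\end{equation}

{\em Step 2: arms with very small gaps supply no free information.}
We claim that
\begin{equation}\label{s2}
\|u\|_M^2\le C\big(\|u\|_P^2+D_{\that}(u;\rho)\big)
\qquad\mbox{whenever }\ip{\xhat}{u}=0 .
\end{equation}
Let $Q=\max_x\rho\ip{x}{u}^2/(\hat\Delta(x)+\rho/n)$.
From $S(\that)\le\rho$ we get $\sum_t\ip{X_t}{u}^2\le2Q$.
So \eqref{s2} holds if $Q\le\|u\|_P^2$.
Otherwise we scale $u$ so that $Q=1$.
Then $\|u\|_M^2\le3$, and $\Lambda(u)\le C\rho/n$ by \eqref{s1}.
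Let $x$ attain the maximum in $Q$, and put $y=\hat\Delta(x)+\rho/n$.
By \eqref{b1},
\[
\sqrt{y/\rho}=|\ip{x-\xhat}{u}|\le\hat\Delta(x)+\Lambda(u)\le Cy .
\]
Thus $1/\rho\le Cy$, and
$D_{\that}(u;\rho)\ge y/(\hat\Delta(x)+1/\rho)\ge1/C$.
This proves \eqref{s2}.

{\em Step 3: passing from $\that$ to $\theta$.}
Let $\tau=\rho+\beta(\theta)$.
If $\Lambda(w)>1/\tau$, then
\begin{equation}\label{s3bad}
B_n(\theta)\le\sqrt{3n}\le\sqrt{3n\Lambda(w)\tau}\le n\Lambda(w)+\tau .
\end{equation}
Assume in the rest of this step that $\Lambda(w)\le1/\tau$.
Then $\Delta_\theta(\xhat)\le1/\tau$, and \eqref{b1} gives
\[
\Delta_\theta(x)=\Delta_\theta(\xhat)+\hat\Delta(x)-\ip{x-\xhat}{w}
\le2\hat\Delta(x)+2/\tau .
\]
Hence $D_{\that}(\cdot\,;\rho)\le D_{\that}(\cdot\,;\tau)
\le3D_\theta(\cdot\,;\tau)$.
Also $\|\cdot\|_P^2\le D_\theta(\cdot\,;\tau)$, because $\tau>\beta(\theta)$.

For any $u$ let $\bar u=u-\ip{\xhat}{u}\iota$.
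Since $\iota$ is an intercept, we have $\ip{\xhat}{\bar u}=0$,
$\Lambda(\bar u)=\Lambda(u)$ and
$\ip{x}{\bar u}=\ip{x}{u}-\ip{\xhat}{u}$.
From $\Delta_\theta(\xhat)\le1/\tau$ we get
$\tau^2\ip{\xhat}{u}^2\le2D_\theta(u;\tau)$, and so
$D_\theta(\bar u;\tau)\le6D_\theta(u;\tau)$.
Applying \eqref{s1} and \eqref{s2} to $\bar u$, we conclude that
\begin{equation}\label{s3}
n\Lambda(u)\le C\rho\exp\big(CD_\theta(u;\tau)\big)\qquad\mbox{for all }u .
\end{equation}

{\em Step 4: averaging.}
Apply Lemma \ref{radial} to $M^{1/2}w$, and let $w'=w/(1-\lambda)$.
Suppose first that $\Lambda(w)\le1/\tau$.
By \eqref{b2} and convexity, followed by \eqref{s3} and \eqref{b3},
\begin{align*}
n\Lambda_\theta(u)&\le n\Lambda(w+u)+n\Lambda(w-u)
\le2n\Lambda(w')+2n\Lambda(u/\lambda)\\
&\le2n\Lambda(w')+C\rho\exp\big(D_\theta(u;C\lambda^{-2}\tau)\big).
\end{align*}
By the definition \eqref{eq:B}, this shows
\[
B_n(\theta)\le2n\Lambda(w')+C\lambda^{-2}\big(\rho+\beta(\theta)\big).
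\]
The same bound holds when $\Lambda(w)>1/\tau$, by \eqref{s3bad} and
$\Lambda(w)\le\Lambda(w')$.

Lemma \ref{radial} and \eqref{eq:rho} give
$\E[n\Lambda(w')\mid\mbox{data}]\le4\rho$.
The variable $\lambda$ is independent of the data, so
$\E[\lambda^{-2}\rho]\le Cd\,\E[\rho]$.
By the Cauchy-Schwarz inequality,
$\E[\lambda^{-2}\beta(\theta)]\le Cd\beta_\pi$.
Therefore $\int B_n\,\rd\pi\le Cd(\E[\rho]+\beta_\pi)$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{exact} and \ref{dual}}
\label{section-proof2}
Here $K$ denotes constants that may depend on $\mx$, $\theta$ and $\ep$.
When a regular $\theta$ is fixed we write $H=H_\theta$, $x^*=x_\theta$ and
$\Delta=\Delta_\theta$.

\begin{lemma}\label{local}
Let $\theta$ be regular. As $u,v\to0$,
\begin{equation}\label{eq:local}
x_{\theta+v}=x^*+Hv+\so(|v|),\qquad
L_{\theta+v}(u)=\frac12u^\top Hu+\so(|u|^2+|v|^2).
\end{equation}
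For all $u,v\in\R^d$ and $x\in\mx$,
\begin{equation}\label{eq:global}
L_{\theta+v}(u)\le K(|u|^2+|v|^2),\qquad
|x-x^*|^2\le K\big(\Delta_{\theta+v}(x)+|v|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
The convex functions $s^{-2}L_\theta(s\,\cdot)$ converge to
$u\mapsto\frac12u^\top Hu$ as $s\downarrow0$.
Their subgradients therefore converge uniformly on compact sets
\cite[Theorem 24.5]{rockafellar}.
As $x_{\theta+v}-x^*$ is a subgradient of $L_\theta$ at $v$, the first
expansion follows.
The second follows from
\[
L_{\theta+v}(u)=L_\theta(v+u)-L_\theta(v)-\ip{x_{\theta+v}-x^*}{u}.
\]
Since $L_\theta$ grows at most linearly, $L_\theta(u)\le K|u|^2$ for all $u$.
With \eqref{b2} this gives the first bound in \eqref{eq:global}.
By \eqref{eq:L} it also gives $\ip{x-x^*}{u}\le\Delta(x)+K|u|^2$ for all $u$,
that is, $|x-x^*|^2\le K\Delta(x)$.
The second bound follows because
$\Delta(x)\le\Delta_{\theta+v}(x)+|x-x^*||v|$.
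\end{proof}

Note that $\Delta(x_{\theta+v})=L_{\theta+v}(-v)$, so the lemma also describes
the gap of the greedy arm for $\theta+v$.

\begin{proof}[Proof of Theorem \ref{dual}]
For a positive definite $M$,
\begin{equation}\label{eq:var}
\frac12\tr(HM^{-1})=\max_W\Big\{\tr(H^{1/2}W)-\frac12\tr(W^\top MW)\Big\}.
\end{equation}
This shows that $c(\theta)$ is at least the right-hand side of
\eqref{eq:dual}.

For the converse, take increasing finite spanning sets $\mx_k\subset\mx$ with
dense union.
Let $c_k$ be the maximum of $\tr(H^{1/2}W)$ subject to
$\frac12|W^\top x|^2\le\Delta(x)+1/k$ for $x\in\mx_k$.
By compactness, $c_k$ decreases to the right-hand side of \eqref{eq:dual}.
Since $W=0$ is strictly feasible, there are Lagrange multipliers $\xi\ge0$
\cite[Theorem 28.2]{rockafellar} with
\[
c_k=\sum_{x\in\mx_k}\xi(x)\Big(\Delta(x)+\frac1k\Big)
+\sup_W\Big\{\tr(H^{1/2}W)-\frac12\tr(W^\top M_\xi W)\Big\}.
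\]
Adding a small mass on $\mx_k$ makes $M_\xi$ invertible and does not increase
the supremum.
Hence $c(\theta)\le c_k$ by \eqref{eq:var}, and \eqref{eq:dual} is proved.

The constraint at $x^*$ says $W^\top x^*=0$.
The constraint at $x_{\theta+sv}$ with $s\downarrow0$, together with
\eqref{eq:local}, gives $|W^\top Hv|^2\le v^\top Hv$ for all $v$.
This is the bound on the operator norm, and it implies
$\tr(H^{1/2}W)\le\mathrm{rank}\,H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact} (ii)]
We use the notation of the proof of Theorem \ref{upper}.
Step 1 of all phases, all rounding, and the commitments before phase $J$
contribute at most $C\ep d\sqrt n+\so(\sqrt n)$.
It remains to bound the mean of
\[
U\equiv\sum_x\xi(x)\Delta(x)+n\Delta(x_{\theta_{J+1}}).
\]
Because $\mx$ spans $\R^d$, \eqref{eq:design} and Lemma \ref{lemgap} give
$M_j^{-1}\preceq K\kappa_jn^{-1/2}I$ for $j=J-1,J$ and large $n$.
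Hence $n^{1/4}|\theta_J-\theta|$, $n^{1/4}|\theta_{J+1}-\theta|$ and
$\sqrt n\,\tr(M_J^{-1})$ have bounded moments of every order.
Put $V(\xi)=\frac n2\tr(H(M_J+M_\xi)^{-1})$.
By Lemma \ref{local} and uniform integrability,
\begin{gather*}
\E\Big[\sup_{\xi'}\Big|\frac n2\E\big[\Lambda_{\theta_J}(w_{\xi'})
\mid\theta_J\big]-V(\xi')\Big|\Big]=\so(\sqrt n),\\
\E[n\Delta(x_{\theta_{J+1}})]\le\E[V(\xi)]+\so(\sqrt n).
\end{gather*}
By \eqref{eq:phi0} the total mass of $\xi$ is $\lo(n^{5/8})$.
Replacing $\Delta$ by $\Delta_{\theta_J}$ in $U$ thus changes its mean by
$\lo(n^{3/8})$.
It follows that $\E[U]\le\E[\Phi(\xi)]+\so(\sqrt n)$.
For any fixed design $\xi_0$ with invertible $M_{\xi_0}$, the same estimates
give
\[
\E[\Phi(\xi)]\le\E[\Phi(\sqrt n\,\xi_0)]+1
\le\sqrt n\Big(\sum_x\xi_0(x)\Delta(x)+\frac12\tr(HM_{\xi_0}^{-1})+\so(1)\Big).
\]
Taking the infimum over $\xi_0$ completes the proof.
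\end{proof}

The lower bound uses \eqref{eq:sym} again.
The difficulty is that the posterior mean depends on the policy and need not
be a regular point.
The next lemma shows that it is enough for it to be near one.

\begin{lemma}\label{near}
Let $\theta$ be regular with $x^*\ne0$, let $W$ attain the maximum in
\eqref{eq:dual}, and fix $\de,A>0$.
Let $g_n(\theta)$ be the infimum of
\[
\min\Big\{d,\ \frac1{\sqrt n}\sum_{t=1}^n\Delta_{\theta+v}(x_t)
+\frac{\sqrt n}2\tr(HM^{-1})\Big\},\qquad
M=(1+\de\sqrt n)I+\sum_{t=1}^nx_tx_t^\top,
\]
over $|v|\le An^{-1/4}$ and $x_1,\dots,x_n\in\mx$.
Then $\liminf_{n\to\infty}g_n(\theta)\ge c(\theta)-\frac\de2\tr(W^\top W)$.
\end{lemma}
\begin{proof}
Let $\xhat=x_{\theta+v}$ and $y=W^\top(x-\xhat)$.
We first show that, uniformly in $x\in\mx$ as $v\to0$,
\begin{equation}\label{eq:y}
|y|^2\le(2+\so(1))\Delta_{\theta+v}(x)+\so(|v|^2).
\end{equation}
Fix $\gamma>0$ and put $u=Wy$.
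Then $\ip{x-\xhat}{u}=|y|^2$, and $u^\top Hu\le|y|^2$ by Theorem \ref{dual}.
If $x$ is in a small enough neighborhood of $x^*$ and $v$ is small, then
\eqref{eq:L} and \eqref{eq:local} give
\[
\Delta_{\theta+v}(x)\ge\ip{x-\xhat}{u}-L_{\theta+v}(u)
\ge\frac12|y|^2-\gamma(|y|^2+|v|^2).
\]
Outside this neighborhood $\Delta(x)$ is bounded away from $0$, and
\eqref{eq:y} follows from $|W^\top x|^2\le2\Delta(x)$ by continuity.
Since $\gamma$ is arbitrary, \eqref{eq:y} holds.

Let $a=x^*/|x^*|^2$ and $W_v=W-a\xhat^\top W$.
Then $W^\top\xhat\to0$, so $W_v\to W$, and
\[
W_v^\top x=y-\ip{a}{x-x^*}W^\top\xhat .
\]
By \eqref{eq:global}, the bound \eqref{eq:y} holds with $W_v^\top x$ in place
of $y$.
We now apply \eqref{eq:var} to $M/\sqrt n$ and insert $W_v$.
As $n|v|^2\le A^2\sqrt n$, we obtain
\[
\frac{\sqrt n}2\tr(HM^{-1})\ge c(\theta)-\frac\de2\tr(W^\top W)
-\frac{1+\so(1)}{\sqrt n}\sum_{t=1}^n\Delta_{\theta+v}(x_t)-\so(1).
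\]
This proves the lemma, because $c(\theta)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact} (i)]
Fix a sequence of policies and let $\pi_0=N(0,I)$.
It suffices to show that
\begin{equation}\label{eq:E}
\liminf_{n\to\infty}\frac1{\sqrt n}\int_ER_n\,\rd\pi_0\ge\int_Ec\,\rd\pi_0
\qquad\mbox{for every Borel set }E.
\end{equation}
Indeed, the first claim follows by applying \eqref{eq:E} to the sets
$\{\rd\pi/\rd\pi_0>s\}$ and integrating over $s$ with Fatou's lemma.
For the second claim, \eqref{eq:E} shows that for rational $r$ and integer $k$
the set
$\{\theta:c(\theta)>r,\ R_n(\theta)\le r\sqrt n\mbox{ for all }n\ge k\}$
is null.

If $x_\theta=0$, then $\theta$ lies in the convex set $\{\mu^*\le0\}$, on which
$\mu^*$ vanishes.
The boundary of this set is null and $c=0$ in its interior.
By Theorem \ref{alex} and monotone convergence, we may therefore assume that
$E$ is bounded, that its points are regular with $x_\theta\ne0$, and that
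$H_\theta$ is bounded on $E$.
The matrices $W$ in Lemma \ref{near} are then uniformly bounded on $E$.

Draw $\theta$ from $\pi_0$.
After round $n$ we add to the data one observation of $\theta$ with
independent noise $N(0,(\de\sqrt n)^{-1}I)$, which does not affect the regret.
The posterior is $N(\that,M^{-1})$ with $M$ as in Lemma \ref{near}.
Put $w=\theta-\that$ and $\theta'=\that-w$, and let $\vartheta$ be a second,
conditionally independent draw from the posterior.
Each of $\theta$, $\theta'$ and $\vartheta$ has distribution $\pi_0$ and is at
distance $\lo(n^{-1/4})$ from $\that$ in probability.
By approximating $\id_E$ in $L^1(\pi_0)$ with bounded uniformly continuous
functions, we see that
$\id_E(\theta)=\id_E(\theta')=\id_E(\vartheta)$ with probability tending to
one.

Since $S\ge0$, and $\theta$ and $\theta'$ have the same conditional
distribution, \eqref{eq:sym} gives
\[
\frac1{\sqrt n}\int_ER_n\,\rd\pi_0\ge\E[U_n],\qquad
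U_n\equiv\id_E(\theta)\id_E(\theta')
\Big(\frac{S(\that)}{\sqrt n}+\frac{\sqrt n}2\Lambda_{\that}(w)\Big).
\]
We compare $U_n$ with
\[
V_n\equiv\id_E(\vartheta)\Big(\min\Big\{d,\frac{S(\that)}{\sqrt n}\Big\}
+\frac{\sqrt n}2w^\top H_\vartheta w\Big).
\]
The distribution of $\vartheta$ does not depend on $n$, so the expansion
\eqref{eq:local} at $\vartheta$ shows that $(V_n-U_n)_+\to0$ in probability.
The variables $V_n$ are uniformly integrable and $U_n\ge0$.
Hence $\E[U_n]\ge\E[V_n]-\so(1)$.

Given the data and $\vartheta$, the mean of $w^\top H_\vartheta w$ is
$\tr(H_\vartheta M^{-1})$.
Moreover $\Pr[|\vartheta-\that|>An^{-1/4}]\le d/(\de A^2)$. Therefore
\[
\E[V_n]\ge\int_Eg_n\,\rd\pi_0-\frac{d^2}{\de A^2}.
\]
We apply Fatou's lemma and Lemma \ref{near}, and then let $A\to\infty$ and
$\de\downarrow0$ in this order.
This proves \eqref{eq:E}.
\end{proof}

\section{Examples}\label{section-examples}
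We evaluate the bounds for four sets of arms; the first three have an
intercept.
The following consequence of \eqref{b4} is useful.
Suppose that, for all $b\ge1/s$, $\Lambda_\theta(u)>0$ implies
$D_\theta(u;b)\ge sb$.
Then $\Lambda_\theta(u)\exp(-D_\theta(u;b))\le C\exp(-sb/2)/b$ for these $b$,
and so
\begin{equation}\label{eq:s}
B_n(\theta)\le C\min\Big\{\sqrt n,\ \frac{\log(2+ns^2)}{s}\Big\}.
\end{equation}

\paragraph{Unrelated arms.}
Let $\mx$ be the standard basis and let $\Delta$ be the difference between the
two largest means.
Then \eqref{eq:s} holds with $s=\Delta/8$.
Taking for $u$ the second best arm multiplied by $2\Delta+n^{-1/2}$ gives the
reverse inequality.
Thus $B_n\asymp\min\{\sqrt n,\log(2+n\Delta^2)/\Delta\}$, which has the form
found by Lai \cite{lai87}.

\paragraph{A tiny gap and informative arms.}
This is a version of the example in \cite{end}.
For $0<\de\le1$ take the arms $(1,0,0)$, $(1,1,0)$, $(1,0,1)$ and
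$(1,-\de,2\de)$, with $\theta=(0,-1,-1)$.
The gaps are $0,1,1,\de$.
The best arm changes only if $\max\{|u_2|,|u_3|\}>1/3$, and the first three
arms detect such a perturbation.
So \eqref{eq:s} holds with an absolute constant $s$.
FMED with $\ep=1$ therefore has regret at most $C\log(2+n)$ for all $n$ and
$\de$, with no term in $1/\de$.

\paragraph{A rate between $\log n$ and $\sqrt n$.}
Take the arms $(1,\cos\varphi,\sin\varphi)$, where $\varphi/2\pi$ ranges over
the middle-thirds Cantor set, and let $\alpha=\log2/\log3$.
We show that
\[
\mr_n(N(0,I))\asymp n^{(1+\alpha)/4}.
\]
By Theorems \ref{upper} and \ref{lower} it is enough to prove this for the
average of $B_n$.
Let $(r,\psi)$ be the polar coordinates of $(\theta_2,\theta_3)$.
Let $\de$ be the distance from $\psi$ to the set formed by the angles of the
arms and the midpoints of the arcs between them.
Then $\psi$ is uniform and $\Pr[\de\le h]\asymp h^{1-\alpha}$ for $h\le1$.
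The best arm changes only if $|(u_2,u_3)|\ge r\de/C$.
Using the three arms at angles $0$, $2\pi/3$ and $4\pi/3$, we see that
\eqref{eq:s} holds with $s=r\de^2/C$.
Its average over $\psi$ is at most $C\sqrt n\,(nr^2)^{-(1-\alpha)/4}$, which is
integrable in $r$. This gives the upper bound.

For the lower bound let $h=n^{-1/4}$ with $n$ large.
Suppose that $1\le r\le2$ and that $\psi$ is within $h$ of an arm, which has
probability of order $h^{1-\alpha}$.
There is an arm $x$ with $h\le|x-x_\theta|\le Ch$, and its gap is at most
$Ch^2$.
Let $(u_2,u_3)$ be parallel to $x-x_\theta$ and of length a large constant
times $h$, and choose $u_1$ so that $\ip{x_\theta}{u}=0$.
Then $\Lambda_\theta(u)\ge h^2$ by \eqref{b1}.
Every arm $z$ has $|z-x_\theta|^2\le C(\Delta_\theta(z)+h^2)$, so
$D_\theta(u;b)\le C$ for $b\le\sqrt n$.
Hence $B_n(\theta)\ge\sqrt n/C$, and the lower bound follows.

\paragraph{Balls and ellipsoids.}
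Let $\mx$ be a ball of radius $1$ with any center, and suppose that $\theta$
and $x_\theta$ are nonzero.
Write $\Pi_v$ for the projection onto the orthogonal complement of $v$.
Then $H_\theta=\Pi_\theta/|\theta|$, and
$2\Delta_\theta(x)\ge|\theta||x-x_\theta|^2$ with equality on the sphere.
So $W$ is feasible in \eqref{eq:dual} exactly when $W^\top x_\theta=0$ and its
operator norm is at most $|\theta|^{1/2}$.
The maximum is the sum of the singular values of $\Pi_\theta\Pi_{x_\theta}$,
that is,
\[
c(\theta)=d-2+\frac{|\ip{x_\theta}{\theta}|}{|x_\theta||\theta|}.
\]
A linear change of variables extends this to all ellipsoids.
For a centered ellipsoid the optimal regret is $(d-1+\so(1))\sqrt n$, in the
sense of Corollary \ref{cor2}.
This supplies the constant left open in \cite{rt,zhang}.
Since $B_n\le\sqrt{3n}$, it also shows that the factor $d^2$ in \eqref{u1}
cannot be replaced by $\so(d)$.

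\section{Concluding remarks}\label{section-remarks}
We showed that one index describes the optimal regret of the linear bandit
problem with an intercept, for every compact set of arms and every horizon, up
to factors that depend only on the dimension and additive terms that do not
depend on the horizon.
A finite-horizon form of the MED rule attains it.
We also obtained the exact coefficient of $\sqrt n$ at almost every parameter,
with no condition on the set of arms.

The finite-time result is not sharp in $d$.
We do not know the smallest power of $d$ that is possible in Corollary
\ref{cor1}.
Theorem \ref{lower} needs the intercept, because otherwise pulling the best
arm may show at no cost that it is better than another arm.
A matching finite-time bound for that case is open, although Theorems
\ref{upper} and \ref{exact} cover it.

Our lower bounds are for Gaussian noise.
Theorem \ref{upper} uses the noise only through the bound on
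$\exp(Z_j/4)$, so it also holds for independent $1$-subgaussian noise, and in
particular for rewards in $[0,1]$.
It would be interesting to replace the Gaussian divergence in $B_n$ by the
divergence of \cite{honda}, so that the bound adapts to the shape of bounded
reward distributions.
Finally, FMED uses the horizon and its constants have not been tuned.
An anytime version and a numerical study remain to be done.

\end{document}
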